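\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Spreading speeds of prey and predators in shifting habitats]{Spreading speeds and terraces of nonlocal dispersal predator-prey systems in shifting habitats: A complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leftward and rightward spreading speeds of both species in a predator-prey system with nonlocal dispersal and a monotone shifting habitat. All dispersal rates, interaction coefficients, shifting speeds and exponential decay rates of the initial data are allowed. The formulas are explicit except at one resonant shifting speed. There the speed of predators involves a principal eigenvalue and can depend on the amplitude of the initial tail of the prey. We also prove convergence to a terrace of constant states. Tao, Li, Ruan and Xu had found the speeds of the prey when it is the faster species and predation is weak, together with upper bounds for predators. We remove their restrictions and show that those bounds need not be attained. Outside two critical cases, the results extend to nonmonotone habitats that are favorable to both species.
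\end{abstract}
\maketitle

\section{Introduction}

Climate change displaces the regions in which a population can reproduce. Since the work of Potapov and Lewis \cite{PL} and Berestycki et al.\ \cite{BDNZ}, this has been modelled by a growth rate depending on $x-c_et$, where $c_e\in\R$ is the shifting speed. For the Fisher-KPP equation, Lam and Yu \cite{LY} computed the spreading speeds through Hamilton-Jacobi equations. Lam et al.\ \cite{LNY} and Giletti et al.\ \cite{GGM} showed that a moving patch of high growth acts on the speed through a principal eigenvalue. The scalar equation with nonlocal dispersal was studied by Li et al.\ \cite{LWZ} and Tao et al.\ \cite{TLRX0}.

We consider the predator-prey system
\begin{equation}\label{sys}
\begin{cases}
u_t=\D_1u+r_1u\,[\alpha(x-c_et)-u-av],& x\in\R,\ t>0,\\
v_t=\D_2v+r_2v\,(-1+bu-v),& x\in\R,\ t>0,\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,
\end{cases}
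\end{equation}
where $\D_iw=d_i(J_i*w-w)$ and $d_i,r_i,a,b>0$. Our assumptions are the following.
\begin{itemize}
\item[\bf(J)] Each $J_i$ is an even, continuous probability density with compact support.
\item[\bf(A)] $\alpha$ is continuous and nonincreasing, with finite limits $\alpha_\pm=\alpha(\pm\infty)$ and $\alpha_->0$.
\item[\bf(I)] $u_0,v_0\not\equiv0$ are bounded, continuous and nonnegative. The quotient $-\ln u_0(x)/|x|$ has limits $\lambda_1^r,\lambda_1^l\in(0,\infty]$ as $x\to+\infty$ and $x\to-\infty$, respectively. The same holds for $v_0$, with limits $\lambda_2^r,\lambda_2^l$.
\end{itemize}
We write $\V_\pm=b\alpha_\pm-1$. A density $w$ has \emph{spreading speeds} $c^l<c^r$ if, for all small $\eta>0$,
\[
\lim_{t\to\infty}\ \sup_{x/t\notin(c^l-\eta,\,c^r+\eta)}w(x,t)=0,\qquad
\liminf_{t\to\infty}\ \inf_{x/t\in[c^l+\eta,\,c^r-\eta]}w(x,t)>0.
\]
If a formula below gives $c^l\ge c^r$, the assertion is that $w\to0$ uniformly on $|x-c_et|\ge\eta t$ for each $\eta>0$.

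System \eqref{sys} has neither a comparison principle nor a smoothing effect. Choi et al.\ \cite{CGG} and Zhao and Yuan \cite{ZY} studied it for $\alpha_+<0$. For $\alpha_+>0$, Zhou and Wu treated compactly supported data with $c_e>0$ and large dispersal rates, using the compactness method of \cite{DGM}; see the account in \cite[Section 1]{TLRX}. The closest work is that of Tao, Li, Ruan and Xu \cite{TLRX}. They found the speeds of the prey under three extra hypotheses:
\[
\textbf{(H1)}\ \ \V_+>0,\qquad \textbf{(H2)}\ \ \alpha_+>a\V_-,
\]
and \textbf{(FU)}, which says that the prey in the constant habitat $\alpha_+$ is faster, in both directions, than predators feeding on the constant density $\alpha_-$. For predators they obtained upper bounds, and conjectured that under (FU) these are exact in some scenarios. The exact speeds of predators and most cases without (FU) were left open; see \cite[Tables 1 and 2]{TLRX}.

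For local diffusion, Lam and Lee \cite{LL} and Jin \cite{Jin} studied compactly supported predators invading a prey that is already established everywhere, with constant carrying capacity. In \eqref{sys} the prey has two fronts of its own and its capacity is not constant. The new effects described below come from these features.

\subsection{Analytical framework}
We first prove pointwise estimates: predators are rare wherever the prey is rare, and an established prey is close to its capacity wherever predators are rare. Estimates of this kind are due to Ducrot and Jin \cite{DJ1,DJ2} and are also used in \cite{Jin}. We derive them from the dispersal semigroup, with no compactness argument.

Each species then solves a scalar equation whose growth rate, at low density, is asymptotically a step function of $x/t$. We compute the speed for any number of steps by following the decay rate of the solution from one sector to the next. This amounts to solving the Hamilton-Jacobi problems of \cite{LY,LNY,TLRX}, but our proof uses only super- and subsolutions of the original equation. Finally, a localized Lyapunov functional identifies the state behind the fronts.

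\subsection{Advances and new phenomena}
\begin{itemize}
\item The speeds of the prey never depend on predators. Hypotheses (H1), (H2) and (FU) are all unnecessary, and $\alpha_+$ may have either sign.
\item The speeds of predators are found exactly. They can be strictly smaller in modulus than both the speed of the prey and the bounds of \cite{TLRX}, even under (H1), (H2) and (FU).
\item The leftward speed of predators can be a discontinuous function of $c_e$. At the point of discontinuity it is in general not determined by the decay rates of the initial data.
\end{itemize}
Remark \ref{rem} makes the last two statements precise.

\subsection{Main theorems}
Let $H_i(p)=d_i(\int_\R J_i(y)e^{py}dy-1)$ and $L_i(q)=\sup_p\{pq-H_i(p)\}$, and write $\wedge$ for the minimum. For $c>0$ and $\lambda\in[0,\infty]$, set
\begin{gather*}
\Phi_i(c,\lambda)=\sup_{0\le p\le\lambda}\{cp-H_i(p)\},\qquad
P_i(c,m)=\min\{p\ge0:\ cp-H_i(p)\ge m\wedge L_i(c)\},\\
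\sigma_i(\lambda,R)=\inf_{0<p\le\lambda}\frac{H_i(p)+R}{p}\quad\text{if }R>0,\qquad \sigma_i(\lambda,R)=0\quad\text{if }R\le0,
\end{gather*}
with $\inf\emptyset=\infty$. Thus $\sigma_i(\lambda,R)$ is the KPP speed for decay rate $\lambda$ and growth rate $R$. Suppose the growth rate is $R$ for $x>ct$ and $R'$ for $x<ct$. The decay rate transmitted behind this interface will be
\[
\Theta_i(\lambda,c;R,R')=P_i\big(c,\ R'+\Phi_i(c,\lambda)-R\big),
\]
and the rightward speed will be
\[
S_i(\lambda,c;R,R')=
\begin{cases}
\sigma_i(\lambda,R)&\text{if }R>0\text{ and }\sigma_i(\lambda,R)>c,\\
c\wedge\sigma_i\big(\Theta_i(\lambda,c;R,R'),R'\big)&\text{otherwise.}
\end{cases}
\]
When $c\le0$, any expression of the form $c\wedge\sigma_i(\Theta_i(\lambda,c;\cdot,\cdot),\cdot)$ is to be read as $c$.

\begin{theorem}\label{T1}
Assume {\rm(J)}, {\rm(A)} and {\rm(I)}. Then the prey has spreading speeds
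\[
c_u^r=S_1(\lambda_1^r,c_e;r_1\alpha_+,r_1\alpha_-),\qquad
c_u^l=-S_1(\lambda_1^l,-c_e;r_1\alpha_-,r_1\alpha_+).
\]
\end{theorem}

Under (H1), (H2) and (FU) these are the speeds of \cite{TLRX}. (The value printed as $c_{1,-}(\bar p_1)$ in the theorems there appears as $c_{1,+}(\bar p_1)$ in their proofs, and the latter agrees with ours.)

Put $I_u=(c_u^l,c_u^r)$. If $I_u=\emptyset$ or $\V_-\le0$, Proposition \ref{point} below shows that $v\to0$ uniformly on $|x-c_et|\ge\eta t$. Otherwise $c_u^l<0$, and we set
\[
\tilde\lambda^r_\pm=\Theta_2(\lambda_2^r,c_u^r;-r_2,r_2\V_\pm),\qquad
\tilde\lambda^l_\pm=\Theta_2(\lambda_2^l,|c_u^l|;-r_2,r_2\V_\pm).
\]
Let $\mu^*$ be the minimum point of $(H_1(p)+r_1\alpha_-)/p$ on $(0,\infty)$. The \emph{resonant case} is
\begin{itemize}
\item[\bf(R)] $\V_+>0$, $\ c_e=-\sigma_1(\lambda_1^l,r_1\alpha_-)$ and $\lambda_1^l\le\mu^*$.
\end{itemize}

\begin{theorem}\label{T2}
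Assume {\rm(J)}, {\rm(A)}, {\rm(I)}, $I_u\ne\emptyset$ and $\V_->0$, and suppose that {\rm(R)} fails. Then predators have spreading speeds given by
\begin{align}
c_v^r&=\begin{cases}
c_u^r\wedge S_2(\tilde\lambda^r_+,c_e;r_2\V_+,r_2\V_-)&\text{if }c_e<c_u^r,\\
c_u^r\wedge\sigma_2(\tilde\lambda^r_-,r_2\V_-)&\text{if }c_e\ge c_u^r,
\end{cases}\label{vr}\\
-c_v^l&=\begin{cases}
|c_u^l|\wedge S_2(\tilde\lambda^l_-,-c_e;r_2\V_-,r_2\V_+)&\text{if }c_e>c_u^l,\\
|c_u^l|\wedge\sigma_2(\tilde\lambda^l_+,r_2\V_+)&\text{if }c_e\le c_u^l.
\end{cases}\label{vl}
\end{align}
\end{theorem}

In case (R) the left front of the prey moves with the habitat, and its shape matters. For $c\neq0$ and bounded continuous $G$, define the generalized principal eigenvalue
\[
\Lambda_i(c,G)=\inf\{\nu:\ c\psi'+\D_i\psi+G\psi\le\nu\psi\text{ on }\R\text{ for some positive }\psi\in C^1(\R)\}.
\]
For $c>0$ and $\Lambda\in\R$, let
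\[
\Theta_i^\Lambda(\lambda,c;R,R')=P_i\big(c,\ R'+\min\{\Phi_i(c,\lambda)-R,\,-\Lambda\}\big).
\]
A \emph{forced wave} is a bounded nonnegative solution, possibly zero, of
\begin{equation}\label{wave}
c_eU'+\D_1U+r_1U(\alpha-U)=0\quad\text{on }\R.
\end{equation}

\begin{theorem}\label{T3}
Assume {\rm(J)}, {\rm(A)}, {\rm(I)} and {\rm(R)}, and let $u_0(x)e^{-\lambda_1^lx}\to\kappa\in(0,\infty)$ as $x\to-\infty$. Let $U_\kappa$ be the largest forced wave below $\kappa e^{\lambda_1^lz}$, and put $\Lambda_\kappa=\Lambda_2(c_e,r_2(bU_\kappa-1))$. Then predators have the spreading speeds \eqref{vr} and
\begin{equation}\label{vres}
-c_v^l=|c_e|\wedge\sigma_2\big(\Theta_2^{\Lambda_\kappa}(\lambda_2^l,|c_e|;-r_2,r_2\V_+),\ r_2\V_+\big).
\end{equation}
Moreover:
\begin{enumerate}
\item[\rm(a)] If $\lambda_1^l=\mu^*$, then $U_\kappa\equiv0$ and \eqref{vres} reduces to \eqref{vl}.
\item[\rm(b)] Suppose that $\lambda_1^l<\mu^*$ and that $\alpha_--\alpha(z)$ decays exponentially as $z\to-\infty$. Then $\Lambda_\kappa+L_2(c_e)$ is continuous and nondecreasing in $\kappa$. It tends to $r_2\V_+$ as $\kappa\to0$ and to $r_2\V_-$ as $\kappa\to\infty$.
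\end{enumerate}
\end{theorem}

The next theorem describes the solution away from at most five rays. Put $I_v=(c_v^l,c_v^r)$ and $\Gamma=\{c_e\}\cup\partial I_u\cup\partial I_v$. Let $\beta(s)=\alpha_-$ for $s<c_e$ and $\beta(s)=\alpha_+$ for $s>c_e$.

\begin{theorem}\label{T4}
Under the assumptions of Theorem \ref{T2} or \ref{T3}, for every $\eta>0$ we have $(u,v)(x,t)-E(x/t)\to0$ as $t\to\infty$, uniformly on $\operatorname{dist}(x/t,\Gamma)\ge\eta$, where
\[
E(s)=\begin{cases}
(0,0)&\text{if }s\notin I_u,\\
(\beta(s),0)&\text{if }s\in I_u\setminus I_v,\\[1mm]
\Big(\dfrac{\beta(s)+a}{1+ab},\dfrac{b\beta(s)-1}{1+ab}\Big)&\text{if }s\in I_v.
\end{cases}
\]
\end{theorem}

Our last theorem drops monotonicity. We state it for $c_e<0$; the case $c_e>0$ follows by reflection.

\begin{theorem}\label{T5}
Assume {\rm(J)} and {\rm(I)}. Let $\alpha$ be continuous with finite limits $\alpha_\pm$ and $b\inf\alpha>1$, and let $c_e<0$. Put $s_0=\sigma_1(\lambda_1^l,r_1\alpha_-)$ and $A_1=\Lambda_1(c_e,r_1\alpha)$. Suppose that one of the following holds:
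\[
{\rm(i)}\ s_0>|c_e|;\qquad{\rm(ii)}\ s_0<|c_e|,\ A_1>0;\qquad{\rm(iii)}\ s_0<|c_e|,\ A_1<0.
\]
Then the conclusions of Theorems \ref{T1}, \ref{T2} and \ref{T4} hold once each $\Theta_i(\cdot,|c_e|;\cdot,\cdot)$ in the leftward speeds is replaced by $\Theta_i^{A_i}$. Here $A_2=\Lambda_2(c_e,r_2(bU-1))$. In case {\rm(i)}, $U$ is the largest forced wave. In case {\rm(ii)}, it is the largest one that is $O(e^{pz})$, where $p\in(0,\lambda_1^l)$ satisfies $H_1(p)+r_1\alpha_-<|c_e|p$. In case {\rm(iii)}, $A_2$ does not occur.
\end{theorem}

For nonmonotone $\alpha$ we do not treat the two remaining cases, $s_0=|c_e|$, and $s_0<|c_e|$ with $A_1=0$.

\begin{remark}\label{rem}
Assume (A), $\alpha_+<\alpha_-$ and $\V_+>0$. The upper bounds of \cite{TLRX} for $c_v^r$ and $|c_v^l|$ are
\[
\hat c^r=S_2(\lambda_2^r,c_e;r_2\V_+,r_2\V_-),\qquad \hat c^l=S_2(\lambda_2^l,-c_e;r_2\V_-,r_2\V_+).
\]
Write $c^*_{1,\pm}=\sigma_1(\infty,r_1\alpha_\pm)$ and $c^*_{2,\pm}=\sigma_2(\infty,r_2\V_\pm)$.

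(1) If all four decay rates are infinite, Theorem \ref{T2} becomes
\[
c_v^r=c_u^r\wedge\hat c^r,\qquad
|c_v^l|=\begin{cases}|c_u^l|\wedge\hat c^l&\text{if }c_e>-c^*_{1,-},\\ |c_u^l|\wedge c^*_{2,+}&\text{if }c_e\le-c^*_{1,-}.\end{cases}
\]
There is $\bar c_2>c^*_{2,-}$ such that $\hat c^l>c^*_{2,+}$ exactly when $c_e>-\bar c_2$. Under (FU), which here reads $c^*_{2,-}<c^*_{1,+}$, the right bound is therefore always attained. The left bound is attained unless $-\bar c_2<c_e\le-c^*_{1,-}$. When this range is nonempty, $c_v^l$ jumps at $c_e=-c^*_{1,-}$: the better habitat stops pulling predators once the prey can no longer reach it.

The range can be nonempty under all the hypotheses of \cite{TLRX}. Fix $r_2\V_\pm$ and take $r_2$ large, so that $\alpha_-/\alpha_+$ is close to $1$. Multiply $d_1,r_1$ by a common factor to get $c^*_{2,-}<c^*_{1,+}<c^*_{1,-}<\bar c_2$, and take $a$ small.

(2) Let $c_e\le0$ and $c^*_{2,+}<\hat c^r<c_u^r$. Then $H_2'(\lambda_2^r)<\hat c^r<c_u^r$, so $\tilde\lambda_+^r>\lambda_2^r$ and $c_v^r<\hat c^r$. Starvation ahead of the prey steepens the tail of predators. The action of a faster front on a slower one is known in other systems from \cite{HS,GL,LLL}.

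(3) In Theorem \ref{T3}(b), let $\lambda_2^l=\infty$ and $c^*_{2,-}<|c_e|<\bar c_2$. As $\kappa$ varies, $|c_v^l|$ takes every value in $(c^*_{2,+},\hat c^l)$. So in case (R) some information on $u_0$ beyond (I) is necessary.
\end{remark}

\textbf{Outline of the paper.} Section \ref{S2} proves the pointwise estimates and two spectral lemmas, and Section \ref{S3} solves the scalar problem. Theorem \ref{T1} is proved in Section \ref{S4}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S5}. Sections \ref{S6} and \ref{S7} prove Theorems \ref{T4} and \ref{T5}.

\section{Preliminaries}\label{S2}

We omit the index $i$ in statements about a single operator $\D w=d(J*w-w)$. All kernels are supported in $[-\ell,\ell]$. The function $H$ is even and superlinear, with $H(0)=0$ and $H''>0$, so $L'=(H')^{-1}$. We have $\Phi(s,\lambda)=L(s)$ if $s\le H'(\lambda)$, and $\Phi(s,\lambda)=s\lambda-H(\lambda)$ otherwise. For $s,R>0$,
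\begin{equation}\label{sign}
\Phi(s,\lambda)-R\ \text{ has the same sign as }\ s-\sigma(\lambda,R).
\end{equation}

We use the comparison principle in the following form. Let $Z$ be continuous and bounded above on $\R\times[t_0,t_1]$, and locally Lipschitz in $t$, with $Z(\cdot,t_0)\le0$. Suppose that, for a constant $K\ge0$ and each $x$, we have $Z_t\le\D Z+KZ$ for almost every $t$ at which $Z>0$. Then $Z\le0$, by Gronwall's inequality for $\sup_xZ^+$.

In particular, the solution of \eqref{sys} is global and satisfies $0\le u,v\le M$ for some $M\ge\sup|\alpha|$.

\subsection{Pointwise estimates}

\begin{lemma}\label{mass}
Let $w\ge0$ be continuous, bounded on bounded time intervals, and satisfy $w_t\ge\D w-Kw$ for $t\ge0$.
\begin{enumerate}
\item[\rm(a)] Given $N>0$ and $0<\tau_0\le T$, there is $C$ such that
\[
w(x,t-\tau)+\int_{|y-x|\le N}w(y,t-\tau)\,dy\le Cw(x,t)\qquad\text{for }\tau\in[\tau_0,T],\ t\ge\tau.
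\]
In particular, $w>0$ for $t>0$ unless $w(\cdot,0)\equiv0$.
\item[\rm(b)] Let $w\le M$, and let $\D'$ be any operator of the same form as $\D$. Given $T,\delta>0$, there is $C$ such that
\[
\int_0^T[e^{\tau\D'}w(\cdot,t-\tau)](x)\,d\tau\le\delta+Cw(x,t)\qquad\text{for }t\ge T.
\]
\end{enumerate}
The constants depend on $w$ only through $K$ and $M$.
\end{lemma}

\begin{proof}
We have $e^{\tau\D}f=e^{-d\tau}f+k_\tau*f$, where $k_\tau=e^{-d\tau}\sum_{n\ge1}(d\tau)^nJ^{*n}/n!$. This kernel is jointly continuous and at most $\|J\|_\infty$. It is positive everywhere for $\tau>0$, because $J*J(0)>0$. Comparison gives $w(\cdot,t)\ge e^{-K\tau}e^{\tau\D}w(\cdot,t-\tau)$, which proves (a).

In (b), the times $\tau\le\tau_0$ contribute at most $M\tau_0$. The part of the kernel of $e^{\tau\D'}$ outside $[-N,N]$ has small mass for large $N$, uniformly in $\tau\le T$. Choose $\tau_0$ and $N$ so that these two contributions total at most $\delta$, and apply (a) to the rest.
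\end{proof}

Write $Q_N=[x_0-N,x_0+N]\times[t_0-N,t_0]$, where $t_0\ge N$.

\begin{lemma}\label{damp}
Let $w,\D'$ be as in Lemma \ref{mass}{\rm(b)}, and let $\gamma,A,\delta>0$. There are $N,C$, independent of $(x_0,t_0)$, with the following property. If $Z\le M$ everywhere, and $Z_t\le\D'Z-\gamma Z+Aw$ at the points of $Q_N$ where $Z>0$, then $Z(x_0,t_0)\le\delta+Cw(x_0,t_0)$.
\end{lemma}

\begin{proof}
Take $\theta>0$ so small that $\D'\cosh\theta x\le\gamma\cosh\theta x$. The function
\[
Y=Me^{-\gamma(t-t_0+N)}+2Me^{-\theta N}\cosh\theta(x-x_0)+A\int_{t_0-N}^te^{(t-\tau)\D'}w(\cdot,\tau)\,d\tau
\]
is positive and satisfies $Y_t\ge\D'Y-\gamma Y+Aw$. It is at least $M$ when $t=t_0-N$ or $|x-x_0|\ge N$. Hence $Z\le Y$. Take $N$ large and use Lemma \ref{mass}(b).
\end{proof}

\begin{proposition}\label{point}
Given $\delta,\ep_0>0$, there are $N,C$ such that every solution of the equations in \eqref{sys} with $0\le u,v\le M$ satisfies the following at each point $(x_0,t_0)$ with $t_0\ge N$:
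\begin{enumerate}
\item[\rm(a)] $v\le\delta+Cu$;
\item[\rm(b)] $u\le(\max_{Q_N}\alpha(x-c_et))^++\delta$ and $v\le(b\max_{Q_N}u-1)^++\delta$;
\item[\rm(c)] $u\ge\min_{Q_N}\alpha(x-c_et)-\delta-Cv$, provided $u\ge\ep_0$ on $Q_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each part follows from Lemma \ref{damp}. For (a), take $Z=v$, which satisfies $Z_t\le\D_2Z-r_2Z+r_2bMu$. For (b), take $Z=u-(\max_{Q_N}\alpha)^+-\delta/2$ and $w=0$. Where $Z>0$ in $Q_N$, we have $Z_t\le\D_1Z-r_1\delta Z/2$. The bound on $v$ is obtained in the same way. For (c), take $Z=\min_{Q_N}\alpha-u$. Where $Z>0$ in $Q_N$, we have $Z_t\le\D_1Z-r_1\ep_0Z+r_1aMv$.
\end{proof}

\subsection{The generalized principal eigenvalue}
Let $\Lo=c\,\partial_z+\D+G$, with $G$ bounded and continuous. A \emph{$\nu$-bump} for $(c,G)$ is a compactly supported Lipschitz function $\varphi\ge0$, $\varphi\not\equiv0$, with $\Lo\varphi\ge\nu\varphi$ a.e. Part (a) below uses the classical construction of \cite{Di,We}. Part (b) is close to results of Coville and Hamel \cite{CH}; we include a proof that needs only (J).

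\begin{lemma}\label{eig}
\begin{enumerate}
\item[\rm(a)] If $G\equiv R$, $c\in\R$ and $\nu<R-L(c)$, then a $\nu$-bump exists.
\item[\rm(b)] Let $c\ne0$. A $\nu$-bump exists if $\nu<\Lambda(c,G)$, and none exists if $\nu>\Lambda(c,G)$.
\item[\rm(c)] If $c\neq0$ and $G$ has limits $G_\pm$ at $\pm\infty$, then $\max\{G_+,G_-\}\le\Lambda(c,G)+L(c)\le\sup G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\varphi(z)=e^{-pz}\cos\omega z$ for $|z|\le\pi/(2\omega)$, and $\varphi=0$ elsewhere. Off the support, $\Lo\varphi\ge0$. If $\omega\ell\le\pi$, then inside the support
\[
c\varphi'+\D\varphi\ge\Big[d\!\int\! J(y)e^{py}\cos\omega y\,dy-d-cp\Big]\varphi+\Big[d\!\int\! J(y)e^{py}\sin\omega y\,dy-c\omega\Big]e^{-pz}\sin\omega z.
\]
As $\omega\to0$, the second bracket divided by $\omega$ tends to $H'(p)-c$. So it vanishes at some $p=p(\omega)\to L'(c)$, and the first bracket then tends to $-L(c)$.

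(b) Let $\nu<\nu'<\Lambda(c,G)$ and $f(z)=(1-|z|)^+$. Let $F(z,t)$ solve $F_t=\Lo F$, $F(\cdot,0)=f$, in the sense that $w=F(x-ct,t)$ solves $w_t=\D w+G(x-ct)w$. Put $h(t)=\int_{-1}^1F(z,t)\,dz$.

Suppose that $e^{-\nu't}h(t)$ were integrable. By Lemma \ref{mass}(a), $\psi=\int_0^\infty e^{-\nu't}F\,dt$ would be locally integrable and locally bounded away from zero. It would solve $\Lo\psi=\nu'\psi-f$ in distributions, and so be of class $C^1$, since $c\ne0$. This contradicts $\nu'<\Lambda(c,G)$. Hence $e^{-\nu t}h(t)$ is unbounded, and Lemma \ref{mass}(a) gives $T>0$ with $F(\cdot,T)\ge2e^{\nu T}$ on $[-1,1]$.

Now multiply the convolution term of $\Lo$ by a continuous, compactly supported cutoff $0\le\chi(z)\le1$. Call the new operator $\Lo^\chi$ and the new solution $F^\chi$. As $\chi\uparrow1$, $F^\chi(\cdot,T)$ increases to $F(\cdot,T)$ locally uniformly, so $F^\chi(\cdot,T)\ge e^{\nu T}f$ for some $\chi$. Then $\varphi=\int_0^Te^{-\nu t}F^\chi dt$ has compact support, and
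\[
\Lo^\chi\varphi-\nu\varphi=e^{-\nu T}F^\chi(\cdot,T)-f\ge0.
\]
This identity shows that $\varphi\in C^1$. Since $\Lo\varphi\ge\Lo^\chi\varphi$, it is a $\nu$-bump.

Conversely, let $\varphi$ be a $\nu$-bump, and let $\Lo\psi\le\nu'\psi$ with $\psi>0$. We may assume $\varphi\le\psi$. Comparison gives $e^{\nu t}\varphi\le e^{\nu't}\psi$ for all $t>0$, so $\nu\le\nu'$.

(c) For the upper bound take $\psi=e^{-L'(c)z}$. For the lower bound, translate the bumps for the constants $G_\pm-\delta$ towards $\pm\infty$ and use (b).
\end{proof}

The next lemma joins two exponential supersolutions across a moving interface. It applies whichever of the two exponents is larger.

\begin{lemma}\label{join}
Let $c>0$, let $G$ have limits $G_\pm$, and suppose that $\nu>\Lambda(c,G)$ and $\nu>H(p_\pm)-cp_\pm+G_\pm$. Then there is a positive, locally Lipschitz $\Psi$ with $\Lo\Psi\le\nu\Psi$ a.e.\ and $\Psi(z)=e^{-p_\pm z}$ for all large $\pm z$.
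\end{lemma}

\begin{proof}
Take $\nu'<\nu$ and $\psi>0$ with $\Lo\psi\le\nu'\psi$. Choose $\eta,z_0>0$ so that $H(p)-cp+G(z)<\nu$ whenever $\pm z\ge z_0$ and $|p-p_\pm|\le\eta$. Let $f$ be a smooth positive function equal to $e^{-p_\pm z+\eta|z|}$ for $\pm z\ge z_0$. Then $\Lo f\le\nu f$ outside a compact set. So, for large $A$, the function $\Psi_1=f+A\psi$ satisfies $\Lo\Psi_1\le\nu\Psi_1$ on $\R$.

Take $\ep>0$ with $\ep\Psi_1<e^{-p_\pm z}$ on $|z|\le z_0+\ell$. Define $\Psi=\ep\Psi_1$ for $|z|\le z_0$, and $\Psi=\ep\Psi_1\wedge e^{-p_\pm z}$ for $\pm z\ge z_0$. The function that is active at a point $z$ satisfies the required inequality there, and dominates $\Psi$ on $[z-\ell,z+\ell]$. Hence $\Lo\Psi\le\nu\Psi$ a.e. The exponential is active for large $|z|$, because $\Psi_1\ge f$.
\end{proof}

\section{Upper and lower estimates for a scalar equation}\label{S3}

In this section $w$ solves $w_t=\D w+g(x,t)w$, where $g$ is continuous, $|g|\le K$, $0\le w\le M$ and $w(\cdot,0)\not\equiv0$. Put
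\[
\underline w(x,t)=\min_{|y-x|\le1}w(y,t),\qquad \rho^*(s)=\limsup_{t\to\infty}\frac{-\ln\underline w(st,t)}{t}\ge0.
\]

\subsection{Determinacy of the spreading speed}
Let $\infty=c_0>c_1>\dots>c_{k+1}\ge0$, and attach a rate $R_j\in\R$ to each sector $(c_{j+1},c_j)$, $0\le j\le k$. We make three assumptions.
\begin{itemize}
\item[\bf(G1)] For all $\eta,\delta>0$ there are $\ep,T>0$ such that, when $t\ge T$ and $c_{j+1}+\eta\le x/t\le c_j-\eta$, we have $g\le R_j+\delta$, and also $g\ge R_j-\delta$ if $w(x,t)\le\ep$.
\item[\bf(G2)] Each ray $x=c_jt$, $1\le j\le k$, is of one of the following two kinds.

It is \emph{regular} if $\limsup_{t\to\infty,\,x/t\to c_j}g\le B_j:=\max\{R_{j-1},R_j\}$.

It has the \emph{profile} $G\in C(\R)$ if $G(+\infty)=R_{j-1}$, $G(-\infty)=R_j$,
\[
\limsup_{t\to\infty,\ x/t\to c_j}[g(x,t)-G(x-c_jt)]\le0,
\]
and for all $N,\delta>0$ there are $\ep,T>0$ such that $g\ge G(x-c_jt)-\delta$ whenever $t\ge T$, $|x-c_jt|\le N$ and $w\le\ep$. In this case $B_j:=\Lambda(c_j,G)+L(c_j)$.
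\item[\bf(G3)] For $1\le j\le k$, either $R_j>0$ or $B_j=R_j$.
\end{itemize}
By Lemma \ref{eig}(c), $B_j\ge\max\{R_{j-1},R_j\}$ for both kinds of ray. Suppose that $-\ln w(x,0)/x\to\mu_0\in(0,\infty]$ as $x\to+\infty$, and define recursively
\[
\rho_j(s)=\Phi(s,\mu_j)-R_j,\qquad m_j=\rho_{j-1}(c_j)\wedge(L(c_j)-B_j),\qquad\mu_j=P(c_j,m_j+R_j).
\]
At a regular ray, $\mu_j=\Theta(\mu_{j-1},c_j;R_{j-1},R_j)$, because $\Phi(c_j,\cdot)\le L(c_j)$. At a ray with profile $G$, the same holds with $\Theta^{\Lambda(c_j,G)}$ in place of $\Theta$. Since $m_j+R_j\le L(c_j)$, we have for $j\ge1$
\begin{equation}\label{match}
\mu_j\le L'(c_j),\qquad\rho_j(c_j)=c_j\mu_j-H(\mu_j)-R_j\ge m_j,\quad\text{with equality if }\mu_j>0.
\end{equation}

\begin{proposition}\label{scalar}
Assume {\rm(G1)--(G3)} and put $s_j=\sigma(\mu_j,R_j)$. Let $c^*=c_j\wedge s_j$, where $j$ is the first index with $s_j>c_{j+1}$. If there is no such index, let $c^*=c_{k+1}$. Then:
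\begin{enumerate}
\item[\rm(a)] $\sup_{x\ge st}w(x,t)\to0$ for every $s>c^*$;
\item[\rm(b)] $\rho^*(c^*)=0$ if $c^*>c_{k+1}$.
\end{enumerate}
\end{proposition}

Both parts use the following fact:
\begin{equation}\label{pos}
\text{if $s_i\le c_i$ for all $i\le n$, then $\mu_i>0$ and $\rho_i(c_i)=m_i\ge0$ for $1\le i\le n$.}
\end{equation}
Indeed, if $R_i>0$, then $s_i<\infty$ forces $\mu_i>0$. If $R_i\le0$, then $B_i=R_i\ge R_{i-1}$, so $m_i+R_i\ge\Phi(c_i,\mu_{i-1})>0$ by induction, and again $\mu_i>0$. The rest follows from \eqref{match} and \eqref{sign}.

\subsection{Upper estimate}

\begin{proof}[Proof of Proposition \ref{scalar}{\rm(a)}]
Fix $s>c^*$ close to $c^*$, in an open sector $(c_{n+1},c_n)$. Then $s_i<c_i$ for $i\le n$, and $\rho_n(s)>0$. We choose slopes $p_i\in(0,\mu_i)$, in the order $i=n,\dots,0$, so that the affine functions $h_i(y)=p_iy-H(p_i)-R_i$ satisfy
\begin{equation}\label{chain}
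h_n(s)>0,\qquad h_i(c_i)<h_{i-1}(c_i)\wedge(L(c_i)-B_i)\quad\text{for }1\le i\le n.
\end{equation}
The first choice is possible because $\rho_n(s)>0$. Once $p_i<\mu_i\le L'(c_i)$ is chosen, \eqref{pos} gives $h_i(c_i)<\rho_i(c_i)=m_i$. Since $m_i\le\rho_{i-1}(c_i)$, a suitable $p_{i-1}$ exists.

If the ray $c_i$ has a profile, call it $G_i$. If it is regular, move $c_i$ slightly into an adjacent sector with the smaller rate, keeping \eqref{chain} and $s<c_n$. In that case let $G_i$ be continuous and monotone, with $G_i(+\infty)=R_{i-1}$ and $G_i(-\infty)=R_i$. In both cases $\Lambda(c_i,G_i)\le B_i-L(c_i)$. Moreover, (G1) and (G2) give, for each $\delta>0$,
\begin{equation}\label{gup}
g(x,t)\le G_i(x-c_it)+\delta
\end{equation}
for large $t$, uniformly for $x/t$ in closed subintervals of $(c_{i+1},c_{i-1})$, including half-lines when $i=1$.

Let $\rho$ be the continuous piecewise affine function with $\rho(s)=0$, slope $p_n$ on $(-\infty,c_n)$, and slope $p_i$ on $(c_{i+1},c_i)$ for $i<n$. By \eqref{chain} and downward induction, $h_i-\rho$ is a positive constant on sector $i$, and $-\rho(c_i)>\Lambda(c_i,G_i)$. Thus, for small $\delta$, Lemma \ref{join} applies to $G_i+\delta$ with $\nu=-\rho(c_i)$, $p_+=p_{i-1}$ and $p_-=p_i$. Let $\Psi_i$ be the resulting function. For large $N$, and then large $t$, define
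\[
W(x,t)=\begin{cases}e^{-\rho(c_i)t}\Psi_i(x-c_it)&\text{if }|x-c_it|\le N,\ 1\le i\le n,\\ e^{-t\rho(x/t)}&\text{elsewhere.}\end{cases}
\]
The two expressions agree in the two sectors adjacent to $c_i$ when $|x-c_it|\ge N$. By \eqref{gup}, or by (G1) if $n=0$, there is $T$ such that $W_t\ge\D W+gW$ for $x\ge st$ and a.e.\ $t\ge T$.

We have $W\ge1$ for $x\le st$. Since $p_0<\mu_0$, comparison gives $w(x,T)\le Ce^{-p_0x}$. Thus, for large $A$, $AW\ge w$ both at time $T$ and on $\{x\le st\}$. Hence $w\le AW$ for all $t\ge T$. All slopes of $\rho$ are positive, so $w\to0$ uniformly on $x\ge s't$ for each $s'>s$.
\end{proof}

\subsection{Lower estimate}

\begin{lemma}\label{tube}
Let $\varphi$ be a $\nu$-bump for $(q,G)$ supported in $[-N,N]$, and let $\ep>0$. There is $C$ with the following property. Let $t_1\ge t_0+2$ and $X(t)=x_0+q(t-t_0)$. Suppose that $g\ge G(x-X(t))$ at those points of the tube $|x-X(t)|\le N$, $t_0\le t\le t_1$, where $w\le\ep$. Then
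\[
\underline w(X(t_1),t_1)\ge C^{-1}\min\{1,\ e^{\nu(t_1-t_0)}\underline w(x_0,t_0)\}.
\]
\end{lemma}

\begin{proof}
Normalize $\max\varphi=1$. By Lemma \ref{mass}(a), there is $\ep_1\in(0,\ep/M]$ such that $w(x,t_0+1)\ge\ep_1\underline w(x_0,t_0)$ for $|x-X(t_0+1)|\le N$. Put
\[
Y=Ae^{\nu(t-t_0-1)}\varphi(x-X(t)),\qquad A=\min\{\ep_1\underline w(x_0,t_0),\ \ep e^{-\nu(t_1-t_0-2)}\}.
\]
Then $Y\le\ep$ for $t\in[t_0+1,t_1-1]$. A point where $Y>w$ lies in the tube and has $w<\ep$, so there $(Y-w)_t\le\D(Y-w)+G\,(Y-w)$. Hence $Y\le w$ at time $t_1-1$. A second use of Lemma \ref{mass}(a) finishes the proof.
\end{proof}

Apply this lemma with the bumps of Lemma \ref{eig}(a). Since $g\ge-K$, the tube along $x=st$ shows that $\rho^*(s)\le L(s)+K$. The tube from $(\theta s't,\theta t)$ to $(st,t)$ gives
\begin{equation}\label{dpp}
\rho^*(s)\le\big[\theta\rho^*(s')+(1-\theta)(L(q)-R)\big]^+,\qquad s=\theta s'+(1-\theta)q,\quad0<\theta<1,
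\end{equation}
with $R=-K$. The choice $1-\theta=|s-s'|$ shows that $\rho^*$ is locally Lipschitz. Under (G1), \eqref{dpp} holds with $R=R_i$ when $s,s'$ lie in the open sector $i$, and by continuity when they lie in its closure.

\begin{proof}[Proof of Proposition \ref{scalar}{\rm(b)}]
Taking $s=s'=q$ in \eqref{dpp} gives
\begin{equation}\label{straight}
\rho^*(s)\le(L(s)-R_i)^+\quad\text{on the closed sector }i.
\end{equation}
It follows that
\begin{equation}\label{ray}
\rho^*(c_i)\le(L(c_i)-B_i)^+
\end{equation}
at a regular ray. At a ray with profile $G$, \eqref{ray} follows from Lemma \ref{tube} along the ray, with the bumps given by Lemma \ref{eig}(b) for $G-\delta$.

Let $j$ be as in the proposition. We claim that $\rho^*\le\rho_i^+$ on the closed sector $i$, for each $i\le j$ with $s_i\le c_i$. For $s\le H'(\mu_i)$ this is \eqref{straight}. So let $s>q:=H'(\mu_i)$ lie in the open sector, and recall that $L(q)=q\mu_i-H(\mu_i)$.

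If $i=0$, fix a large $T$ and use the tube of velocity $q$ from $((s-q)t+qT,\,T)$ to $(st,t)$. Its points $(x,\tau)$ satisfy $x/\tau\ge s-N/T$, so (G1) applies. At its starting point $\underline w\ge e^{-(\mu_0+o(1))(s-q)t}$, by Lemma \ref{mass}(a). Therefore
\[
\rho^*(s)\le[\mu_0(s-q)+L(q)-R_0]^+=\rho_0(s)^+.
\]
If $i\ge1$, the claim for $i-1$ and \eqref{ray} give $\rho^*(c_i)\le m_i^+$. By \eqref{pos}, $m_i^+=c_i\mu_i-H(\mu_i)-R_i$. Then \eqref{dpp} with $s'=c_i$ gives $\rho^*(s)\le[s\mu_i-H(\mu_i)-R_i]^+=\rho_i(s)^+$. This proves the claim.

If $s_j\le c_j$, then $\rho^*(s_j)\le\rho_j(s_j)^+=0$. If $s_j>c_j$, then $m_j\le\rho_j(c_j)<0$ by \eqref{match} and \eqref{sign}. The claim for $j-1$ and \eqref{ray} then give $\rho^*(c_j)\le m_j^+=0$.
\end{proof}

The last lemma turns the vanishing of $\rho^*$ into persistence. It does not use (G1)--(G3).

\begin{lemma}\label{fill}
Let $I=(a_1,a_2)$ be bounded and $\gamma>0$. Suppose that for each compact $\K\subset I$ there are $\ep,T>0$ such that $g\ge\gamma$ whenever $t\ge T$, $x/t\in\K$ and $w\le\ep$. Suppose also that $\rho^*(a_2)=0$ if $a_2>0$, and $\rho^*(a_1)=0$ if $a_1<0$. Then $\liminf_{t\to\infty}\inf_{x/t\in\K}w>0$ for each compact $\K\subset I$.
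\end{lemma}

\begin{proof}
By symmetry it suffices to treat $x\ge0$ and $\K=[k_1,k_2]$ with $k_2>0$. By continuity of $\rho^*$, there are $s\in(k_2,a_2)$ and $\delta>\rho^*(s)$ with $\delta k_2<\gamma(s-k_2)/2$. Fix a large $T$. Given $x\ge0$ with $x/t\in\K$, let $t_0=\max\{x/s,T\}$. Then $\underline w(x,t_0)\ge C^{-1}e^{-\delta t_0}$, and $t_0\le k_2t/s$ for large $t$.

In the vertical tube from $(x,t_0)$ to $(x,t)$, the ratio of space to time stays within $N/T$ of $[k_1,s]$. Lemma \ref{tube} with $q=0$, $G\equiv\gamma$ and $\nu=\gamma/2$ now gives a uniform lower bound, because $\gamma(t-t_0)/2\ge\delta t_0$.
\end{proof}

\section{Explicit formulas for the spreading speeds of the prey}\label{S4}

Leftward statements follow from Proposition \ref{scalar} by the reflection $x\mapsto-x$.

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Take $w=u$ and $g=r_1(\alpha-u-av)\le r_1\alpha$. By Proposition \ref{point}(a), for each $\delta>0$ there are $\ep,T>0$ such that
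\begin{equation}\label{g1}
g\ge r_1\alpha(x-c_et)-\delta\qquad\text{whenever }t\ge T\text{ and }u(x,t)\le\ep.
\end{equation}
So (G1) holds with the rates $r_1\alpha_\pm$, and the ray $x=c_et$ is regular. In each direction we use $k=1$ if this ray points in that direction, and $k=0$ otherwise, with $c_{k+1}=0$. If $\alpha_+>0$ or $c_e>0$, then (G3) holds, and the numbers $c^*$ of Proposition \ref{scalar} are $c_u^r$ and $-c_u^l$.

Now let $\alpha_+\le0$ and $c_e\le0$, so that $c_u^r=c_e$. By Proposition \ref{point}(b), $u\to0$ uniformly on $x\ge(c_e+\eta)t$. On the left we use $k=0$ and $c_1=|c_e|$. If $\sigma_1(\lambda_1^l,r_1\alpha_-)>|c_e|$, then $c^*=-c_u^l$. Otherwise $u\to0$ on $x\le(c_e-\eta)t$ as well, and the formula gives $c_u^l=0\ge c_u^r$, as required.

It remains to prove persistence when $I_u\ne\emptyset$. Either $\alpha\ge\alpha_+>0$, or $I_u\subset(-\infty,c_e)$. In both cases Lemma \ref{fill} applies on $I_u$, by \eqref{g1} and Proposition \ref{scalar}(b).
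\end{proof}

For later use we note that
\begin{equation}\label{crit}
\text{if }\alpha_+>0,\quad\text{then}\quad c_u^l=c_e\iff c_e=-\sigma_1(\lambda_1^l,r_1\alpha_-).
\end{equation}
Indeed, put $c=-c_e$ and $s_0=\sigma_1(\lambda_1^l,r_1\alpha_-)$. If $s_0>c$, then $c_u^l<c_e$. If $s_0\le c$, then $m_1=\rho_0(c)\ge0$ and $\mu_1>0$, so $\rho_1(c)=\rho_0(c)$. By \eqref{sign}, $s_1\le c$, with equality exactly when $s_0=c$.

\section{Explicit formulas for the spreading speeds of predators}\label{S5}

\subsection{The prey near the critical ray}
We write $z=x-c_et$. The \emph{predator-free equation} is the first equation of \eqref{sys} with $v\equiv0$.

\begin{lemma}\label{waves}
Let $c_e<0$, and let $\alpha$ be continuous with finite limits $\alpha_\pm$ and $\inf\alpha>0$.
\begin{enumerate}
\item[\rm(a)] Start the predator-free equation from a bounded nonnegative Lipschitz supersolution (resp.\ subsolution) of \eqref{wave}. Then the solution decreases (resp.\ increases) to a forced wave, locally uniformly in $z$.
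\item[\rm(b)] A forced wave $U\not\equiv0$ satisfies $0<U\le\sup\alpha$ and $U(+\infty)=\alpha_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The equation is autonomous in the variables $(z,t)$, so the solution $\tilde w(z,t)$ is monotone in $t$ by comparison. The time derivative at fixed $x$ is bounded, that is, $|\tilde w(z-c_eh,t+h)-\tilde w(z,t)|\le Ch$. So the limit is Lipschitz, and the convergence is locally uniform by Dini's theorem. The limit solves \eqref{wave} in distributions, hence classically.

(b) Let $w=U(x-c_et)$. It is positive by Lemma \ref{mass}(a), so $\rho^*(c_e)=0$. Lemma \ref{fill} on $(c_e,0)$ gives $\liminf_{z\to+\infty}U>0$. Now apply Proposition \ref{point}(b),(c) to $(w,0)$.
\end{proof}

For the rest of this subsection assume (A), $\alpha_+>0$ and $c_e=-\sigma_1(\lambda_1^l,r_1\alpha_-)$. Put $\lambda=\lambda_1^l\wedge\mu^*$, so that
\begin{equation}\label{disp}
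c_e\lambda+H_1(\lambda)+r_1\alpha_-=0.
\end{equation}
For $\kappa>0$, the function $M\wedge\kappa e^{\lambda z}$ is a supersolution of \eqref{wave}. By Lemma \ref{waves}, the predator-free solution starting from it decreases to the largest forced wave $U_\kappa\le\kappa e^{\lambda z}$. A forced wave multiplied by a constant in $(0,1)$ is a subsolution, so
\begin{equation}\label{kap}
U_\kappa\le U_{\kappa'}\le(\kappa'/\kappa)U_\kappa\qquad\text{for }\kappa<\kappa'.
\end{equation}

\begin{lemma}\label{zero}
If $\lambda=\mu^*$, then $U_\kappa\equiv0$ for all $\kappa>0$.
\end{lemma}

\begin{proof}
Here $c_e=-H_1'(\lambda)=d_1\int J_1(\xi)\xi e^{-\lambda\xi}d\xi$. By \eqref{disp}, the bounded function $y=e^{-\lambda z}U_\kappa$ satisfies
\[
d_1\int J_1(\xi)e^{-\lambda\xi}\,[y(z-\xi)-y(z)+\xi y'(z)]\,d\xi=r_1(\alpha_--\alpha+U_\kappa)y\ge0.
\]
By Taylor's formula, the left side is the distributional second derivative of
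\[
d_1\int J_1(\xi)e^{-\lambda\xi}\xi^2\int_0^1(1-\theta)y(z-\theta\xi)\,d\theta\,d\xi.
\]
This function is bounded and convex, hence constant. So $U_\kappa y\equiv0$.
\end{proof}

\begin{lemma}\label{prof}
If $\lambda_1^l>\mu^*$, let $U=0$. Otherwise assume that $u_0(x)e^{-\lambda x}\to\kappa\in(0,\infty)$ as $x\to-\infty$, and let $U=U_\kappa$.
\begin{enumerate}
\item[\rm(a)] If $U\equiv0$, then $\limsup_{t\to\infty}\sup_xu\le\alpha_+$.
\item[\rm(b)] If $U\not\equiv0$, then $\limsup_{t\to\infty}\sup_x[u-U(z)]\le0$. Moreover, for all $N,\delta>0$ there are $C,T$ such that $u\ge U(z)-\delta-Cv$ when $|z|\le N$ and $t\ge T$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Upper bounds.} By \eqref{disp} and comparison, $u\le M\wedge Ce^{\lambda z}$ for all $t\ge0$. We first show that
\begin{equation}\label{loc}
\limsup_{t\to\infty}u\le U(z)\quad\text{locally uniformly in }z.
\end{equation}
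If $\lambda=\mu^*$, this follows from Lemma \ref{zero}. If $\lambda<\mu^*$, take $\lambda'\in(\lambda,\mu^*)$, so that
\[
\gamma:=-c_e\lambda'-H_1(\lambda')-r_1\alpha_->0.
\]
For $\kappa<\kappa''<\kappa'$ we have $u_0\le\kappa''e^{\lambda x}+Ce^{\lambda'x}$, and therefore $u\le\kappa''e^{\lambda z}+Ce^{\lambda'z-\gamma t}$. As $u\le M$, it follows that $u\le M\wedge\kappa'e^{\lambda z}$ at some large time. Thus \eqref{loc} holds with $U_{\kappa'}$ in place of $U$, and we let $\kappa'\downarrow\kappa$ in \eqref{kap}.

For very negative $z$, $u$ is small. For large $z$ and $t$, Proposition \ref{point}(b) gives $u\le\alpha_++\delta$. Together with \eqref{loc} and Lemma \ref{waves}(b), this proves both upper bounds.

\textbf{Lower bound.} Let $U\not\equiv0$, so that $\lambda<\mu^*$. Choose $z_0$ with $bu\le1/2$ for $z\le-z_0$. Take $\theta\in(0,\lambda_2^l)$ with $H_2(\theta)\le r_2/2$ and $\lambda':=\lambda+\theta<\mu^*$. Since $c_e<0$, the function $Ce^{\theta z}$ is a supersolution of the equation for $v$ on $z\le-z_0$. For large $C$ it dominates $v_0$, and exceeds $M$ on $z\ge-z_0$. Hence $v\le Ce^{\theta z}$, and so $uv\le Ce^{\lambda'z}$, for all $t\ge0$.

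Fix $\vartheta\in(0,1)$ and put $Z=\vartheta U(z)-u$. Where $Z>0$ we have $u^2\le\vartheta U^2$, and so
\begin{equation}\label{Z}
Z_t\le\D_1Z+r_1\alpha_-Z+r_1auv.
\end{equation}
Since $U\le\kappa e^{\lambda z}$, we have $Z(x,0)\le0$ for very negative $x$. With $\gamma>0$ defined as above, a large multiple of $e^{\lambda'z}$ is a supersolution of \eqref{Z}. Thus $Z\le C_1e^{\lambda'z}$ for all $t\ge0$. Restarting \eqref{Z} at time $t-T$, we obtain
\[
Z(x,t)\le C_1e^{\lambda'z-\gamma T}+r_1aMe^{r_1\alpha_-T}\int_0^T[e^{\tau\D_1}v(\cdot,t-\tau)](x)\,d\tau.
\]
Choose $\vartheta$ close to $1$, then $T$ large, and apply Lemma \ref{mass}(b) to $v$.
\end{proof}

\subsection{Rightward and leftward spreading speeds}

\begin{proof}[\bf Proof of Theorem \ref{T2} and of the speeds in Theorem \ref{T3}]
Take $w=v$ and $g=r_2(bu-1-v)$. By Theorem \ref{T1}, $u\to0$ uniformly away from $\overline{I_u}$, so the rate there is $-r_2$. On compact subsets of $I_u$ the prey is bounded below. So Proposition \ref{point}(b),(c) gives (G1) with the rate $r_2\V_-$ on $I_u\cap(-\infty,c_e)$, and the rate $r_2\V_+$ on $I_u\cap(c_e,\infty)$. We apply Proposition \ref{scalar} with $c_{k+1}=0$ and the following data.
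\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
\hline
Direction&Case&$c_1,\dots,c_k$&$R_0/r_2,\dots,R_k/r_2$\\ \hline
right&$c_e\ge c_u^r>0$&$c_u^r$&$-1,\ \V_-$\\
right&$0<c_e<c_u^r$&$c_u^r,\ c_e$&$-1,\ \V_+,\ \V_-$\\
right&$c_e\le0$, $\V_+>0$&$c_u^r$&$-1,\ \V_+$\\ \hline
left&$c_e\ge0$&$|c_u^l|$&$-1,\ \V_-$\\
left&$c_u^l<c_e<0$&$|c_u^l|,\ |c_e|$&$-1,\ \V_-,\ \V_+$\\
left&$c_e\le c_u^l$, $\V_+>0$&$|c_u^l|$&$-1,\ \V_+$\\ \hline
\end{tabular}
\end{center}
In the fifth row, if $\V_+\le0$, we discard the last sector and take $k=1$, $c_2=|c_e|$.

We check (G2). By Proposition \ref{point}(b), $u\le\alpha_-+o(1)$ everywhere. So every ray adjacent to a sector with rate $r_2\V_-$ is regular. Near a ray $x=st$ with $s>c_e$ we have $u\le\max\{\alpha_+,0\}+o(1)$, and $\alpha_+>0$ in the second, third and sixth rows. So all other rays are regular, except possibly in the sixth row when $c_e=c_u^l$.

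In that case Lemma \ref{prof} applies, by \eqref{crit}. If $U\equiv0$, and in particular if (R) fails, the ray is regular. If $U\not\equiv0$, it has the profile $r_2(bU-1)$, after reflection. Reflection leaves $\Lambda_\kappa$ unchanged. Condition (G3) also holds, since $\V_+>-1$ in the second row.

The resulting numbers $c^*$ are those in \eqref{vr}, \eqref{vl} and \eqref{vres}, with one exception treated in the next paragraph. Note that when $U_\kappa\equiv0$, Lemma \ref{eig}(c) gives $-\Lambda_\kappa=L_2(c_e)+r_2$, so \eqref{vres} coincides with \eqref{vl}.

The remaining cases all have $\V_+\le0$. Then Proposition \ref{point}(b) gives $v\to0$ uniformly on $x\ge(c_e+\eta)t$. If $c_e\le0$, this is the required bound on the right, since \eqref{vr} gives $c_v^r=c_e$. Suppose that $c_e\le c_u^l$, or that the fifth row gives $s_1\le|c_e|$. Then $v\to0$ on $x\le(c_e-\eta)t$ too, by Proposition \ref{point}(a) or Proposition \ref{scalar}(a). In both cases \eqref{vl} gives $c_v^l=0>c_v^r$, as required.

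Finally, let $I_v\ne\emptyset$. We have $I_v\subset I_u$, and $I_v\subset(-\infty,c_e)$ if $\V_+\le0$. By Proposition \ref{point}(c) and Proposition \ref{scalar}(b), Lemma \ref{fill} applies on $I_v$. We take $\gamma=r_2\V_+/2$ if $\V_+>0$, and $\gamma=r_2\V_-/2$ otherwise.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}(a),(b)]
Part (a) follows from Lemma \ref{zero}. In (b), continuity and monotonicity follow from \eqref{kap}, because $\Lambda_2(c_e,\cdot)$ is monotone and $1$-Lipschitz for the supremum norm.

Take $\lambda'>\lambda$ close to $\lambda$, and let $\varphi=(e^{\lambda z}-Ae^{\lambda'z})^+$ with $A\ge1$. On $\{\varphi>0\}\subset\{z<0\}$ we have
\[
c_e\varphi'+\D_1\varphi+r_1\alpha_-\varphi\ge A\gamma e^{\lambda'z},\qquad r_1(\alpha_--\alpha+\varphi)\varphi\le Ce^{\lambda'z},
\]
with $\gamma>0$ as in Lemma \ref{prof}. For large $A$, $\varphi$ is therefore a subsolution of \eqref{wave} below $M\wedge e^{\lambda z}$. So $U_1\ge\varphi$, and every $U_\kappa$ is positive by \eqref{kap}. Lemmas \ref{eig}(c) and \ref{waves}(b) give
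\[
r_2\V_+\le\Lambda_\kappa+L_2(c_e)\le r_2(b\sup U_\kappa-1)\le r_2\V_-.
\]
By Proposition \ref{point}(b), $U_\kappa\le\alpha_++\delta$ on a right half-line independent of $\kappa$. Since $U_\kappa\le\kappa e^{\lambda z}$, we get $\sup U_\kappa\to\alpha_+$ as $\kappa\to0$. This gives the first limit.

For $\kappa\ge1$, the translate $U_\kappa(z-\lambda^{-1}\ln\kappa)$ is the largest forced wave below $e^{\lambda z}$ for the habitat $\alpha(z-\lambda^{-1}\ln\kappa)\ge\alpha(z)$. So it lies above $\varphi$. These translates are uniformly Lipschitz. Along a sequence $\kappa\to\infty$ they converge locally uniformly to a nonzero forced wave for the constant habitat $\alpha_-$. By Lemma \ref{waves}(b), that wave tends to $\alpha_-$ at $+\infty$. Hence, for large $\kappa$, $U_\kappa\ge\alpha_--\delta$ on an interval of any prescribed length. Placing a bump from Lemma \ref{eig}(a) in this interval and using Lemma \ref{eig}(b) gives the second limit.
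\end{proof}

\section{Convergence to the propagating terrace}\label{S6}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Away from $\overline{I_v}\cup\{c_e\}$ we know that $v\to0$. The limit of $u$ there follows from Theorem \ref{T1} and Proposition \ref{point}(b),(c).

Let $\K$ be a compact interval in $I_v\setminus\{c_e\}$. On $\K$, $\beta$ is constant and $E=(u^*,v^*)$ is a positive constant. There is $\ep_0>0$ with the following property: for each $N$, if $x_0/t_0\in\K$ and $t_0$ is large enough, then $u,v\ge\ep_0$ and $|\alpha-\beta|\le1/N$ on $Q_{N+\ell}$. The constants below do not depend on $N$, $x_0$ or $t_0$. Consider the Volterra function $F=F_1+F_2$, where
\[
F_1=\frac b{r_1}\Big(u-u^*-u^*\ln\frac u{u^*}\Big),\qquad F_2=\frac a{r_2}\Big(v-v^*-v^*\ln\frac v{v^*}\Big).
\]
By convexity, $\frac b{r_1}(1-u^*/u)\D_1u\le\D_1F_1$, and similarly for $v$. The reaction terms contribute
\[
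-b(u-u^*)^2-a(v-v^*)^2+b(u-u^*)(\alpha-\beta)
\]
to $F_t$. So, for some $\gamma>0$,
\begin{equation}\label{lyap}
F_t\le\D_1F_1+\D_2F_2-2\gamma F+C/N\quad\text{on }Q_N.
\end{equation}

Choose $\theta>0$ with $d_i(e^{\theta\ell}-1)\le\gamma$ for $i=1,2$. Let $\omega(x)=e^{-\theta|x-x_0|}$ for $|x-x_0|\le N$, and $\omega=0$ elsewhere. Then
\[
\D_i\omega\le\gamma\omega+Ce^{-\theta N}\mathbf 1_{\{N<|x-x_0|\le N+\ell\}}.
\]
Since $\D_i$ is symmetric, $\mathcal E(t)=\int\omega F\,dx$ satisfies $\mathcal E'\le-\gamma\mathcal E+C/N$ on $[t_0-N,t_0]$. Also $\mathcal E\le C$, so $\mathcal E\le C/N$ on $[t_0-N/2,t_0]$.

To pass to a pointwise bound, note that $\D_iF_i(x_0,t)\le d_i(J_i*F_i)(x_0,t)\le C\mathcal E(t)$ when $N\ge\ell$. So \eqref{lyap} gives $F_t(x_0,t)\le-2\gamma F(x_0,t)+C/N$ on $[t_0-N/2,t_0]$. Hence $F(x_0,t_0)\le C/N$. As $N$ is arbitrary, $(u,v)\to(u^*,v^*)$ uniformly for $x/t\in\K$.
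\end{proof}

\section{Nonmonotone habitats}\label{S7}

\begin{proof}[\bf Proof of Theorem \ref{T5}]
Sections \ref{S2}, \ref{S3} and \ref{S6} and Lemma \ref{waves} do not use the monotonicity of $\alpha$. The condition $b\inf\alpha>1$ supplies the constant $\gamma$ in Lemma \ref{fill} for both species. For the prey, \eqref{g1} shows that the ray $x=c_et$ has the profile $r_1\alpha$. Proposition \ref{scalar} then gives the stated speeds. We get $c_u^l<c_e$ in case (i), $c_u^l=c_e$ in case (ii), and $c_u^l>c_e$ in case (iii).

For predators, every ray other than $x=c_et$ is regular by Proposition \ref{point}(b). This settles case (iii). In cases (i) and (ii) it remains to show that $x=c_et$ has the profile $r_2(bU-1)$.

\textbf{Step 1: barriers.} In case (i), let $\overline\varphi=M$ and let $\underline\varphi$ be a small positive constant. In case (ii), choose $z_0,\gamma>0$ with $c_ep+H_1(p)+r_1\alpha(z)\le-\gamma$ for $z\le-z_0$. Let $\overline\varphi=M\wedge Ce^{pz}$ with $C$ large. Let $\underline\varphi$ be a small multiple of a $\nu$-bump for $(c_e,r_1\alpha)$, where $0<\nu<A_1$.

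In both cases $\underline\varphi\le\overline\varphi$ are a subsolution and a supersolution of \eqref{wave}, and $u\le\overline\varphi(z)$. For some $\eta>0$ we also have $u\ge\underline\varphi(z)$ when $|z|\le\eta t$ and $t$ is large. In case (i) this is the persistence of the prey. In case (ii) it follows from \eqref{g1} and Lemmas \ref{tube} and \ref{mass}(a). By Lemma \ref{waves}, the predator-free solutions starting from $\underline\varphi$ and $\overline\varphi$ converge to positive forced waves $\underline U\le\overline U$.

\textbf{Step 2: the two waves coincide.} The ratio $\overline U/\underline U$ tends to $1$ at $+\infty$. In case (i) it also tends to $1$ at $-\infty$, by Proposition \ref{point}(b),(c). In case (ii), suppose that $Z=\vartheta\overline U-\underline U\le0$ on $[-z_0,\infty)$ for some $\vartheta\in(0,1]$. Comparison gives $Z(z)\le Ce^{pz-\gamma t}$ for all $t$, so $Z\le0$ on $\R$.

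So in both cases, if the supremum of the ratio is $1/\vartheta>1$, it is finite and attained. At a point where it is attained, $Z=\vartheta\overline U-\underline U$ has the maximum value zero, and
\[
0\ge c_eZ'+\D_1Z+r_1\alpha Z=r_1\vartheta(1-\vartheta)\overline U^2>0.
\]
This is impossible, so $\overline U=\underline U$. Since $C$ in Step 1 can be arbitrarily large, this common wave is $U$.

\textbf{Step 3: the profile.} The bound $\limsup_{t\to\infty}\sup_x[u-U(z)]\le0$ follows as in Lemma \ref{prof}. For the lower bound, fix $N,\delta>0$. Let $w$ be the predator-free solution equal to $\underline\varphi(z)$ at time $t-T$. For large $T$, independent of $t$, we have $w(x,t)\ge U(z)-\delta$ on $|z|\le N$.

The difference $Z=w-u$ satisfies $Z_t\le\D_1Z+r_1MZ+r_1aMv$ where $Z>0$. At time $t-T$ it is nonpositive for $|z|\le\eta(t-T)$. Duhamel's formula and Lemma \ref{mass}(b) give $Z(x,t)\le\delta+Cv(x,t)$ for $|z|\le N$ and large $t$. Thus $u\ge U(z)-2\delta-Cv$ there, which completes the verification of (G2).
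\end{proof}

\begin{thebibliography}{99}

\bibitem{BDNZ} H. Berestycki, O. Diekmann, C. J. Nagelkerke and P. A. Zegeling, Can a species keep pace with a shifting climate?, \emph{Bull. Math. Biol.} 71 (2009).

\bibitem{CGG} W. Choi, T. Giletti and J.-S. Guo, Persistence of species in a predator-prey system with climate change and either nonlocal or local dispersal, arXiv:2105.01349.

\bibitem{CH} J. Coville and F. Hamel, On generalized principal eigenvalues of nonlocal operators with a drift, \emph{Nonlinear Anal.} 193 (2020).

\bibitem{Di} O. Diekmann, Run for your life. A note on the asymptotic speed of propagation of an epidemic, \emph{J. Differential Equations} 33 (1979).

\bibitem{DGM} A. Ducrot, T. Giletti and H. Matano, Spreading speeds for multidimensional reaction-diffusion systems of the prey-predator type, arXiv:1907.02592.

\bibitem{DJ1} A. Ducrot and Z. Jin, Spreading speeds for time heterogeneous prey-predator systems with diffusion, \emph{Nonlinear Anal. Real World Appl.} (2023).

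\bibitem{DJ2} A. Ducrot and Z. Jin, Spreading speeds for time heterogeneous prey-predator systems with nonlocal diffusion on a lattice, \emph{J. Differential Equations} (2024).

\bibitem{GGM} T. Giletti, L. Girardin and H. Matano, Spreading properties of the Fisher-KPP equation when the intrinsic growth rate is maximal in a moving patch of bounded size, preprint, 2024.

\bibitem{GL} L. Girardin and K.-Y. Lam, Invasion of open space by two competitors: spreading properties of monostable two-species competition-diffusion systems, \emph{Proc. Lond. Math. Soc.} 119 (2019).

\bibitem{HS} M. Holzer and A. Scheel, Accelerated fronts in a two-stage invasion process, \emph{SIAM J. Math. Anal.} 46 (2014).

\bibitem{Jin} Z. Jin, Spreading speeds for prey-predator systems in a shifting environment: a short proof, arXiv:2606.14059.

\bibitem{LL} K.-Y. Lam and R. Lee, Asymptotic spreading of predator-prey populations in a shifting environment, arXiv:2403.12249.

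\bibitem{LNY} K.-Y. Lam, G. Nadin and X. Yu, Asymptotic spreading of KPP reactive fronts in heterogeneous shifting environments II: Flux-limited solutions, arXiv:2410.14007.

\bibitem{LY} K.-Y. Lam and X. Yu, Asymptotic spreading of KPP reactive fronts in heterogeneous shifting environments, arXiv:2101.06698.

\bibitem{LWZ} W.-T. Li, J.-B. Wang and X.-Q. Zhao, Spatial dynamics of a nonlocal dispersal population model in a shifting environment, arXiv:1710.02897.

\bibitem{LLL} Q. Liu, S. Liu and K.-Y. Lam, Asymptotic spreading of interacting species with multiple fronts II: Exponentially decaying initial data, arXiv:1908.05026.

\bibitem{PL} A. B. Potapov and M. A. Lewis, Climate and competition: the effect of moving range boundaries on habitat invasibility, \emph{Bull. Math. Biol.} 66 (2004).

\bibitem{TLRX0} W. Tao, W.-T. Li, S. Ruan and W.-B. Xu, A complete classification of spreading speeds for nonlocal dispersal Fisher-KPP equations in shifting habitats: a Hamilton-Jacobi approach, preprint.

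\bibitem{TLRX} W. Tao, W.-T. Li, S. Ruan and W.-B. Xu, Propagation dynamics for nonlocal dispersal predator-prey systems in shifting habitats: A Hamilton-Jacobi approach, arXiv:2604.14573.

\bibitem{We} H. F. Weinberger, Long-time behavior of a class of biological models, \emph{SIAM J. Math. Anal.} 13 (1982).

\bibitem{ZY} M. Zhao and R. Yuan, Persistence of solutions in a nonlocal predator-prey system with a shifting habitat, arXiv:2306.00649.

\end{thebibliography}

\end{document}
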